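\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[First-order algebraic difference equations]{A Malmquist theorem and its converse for first-order algebraic difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is determined exactly when an algebraic difference equation
\[
F(z,f(z),f(z+1))=0
\]
with rational coefficients has a transcendental meromorphic solution. This happens if and only if a rational substitution reduces it to an equation solved for $g(z+1)$ or for $g(z)$, or an exponential or elliptic substitution reduces it to $h(z+1)=ah(z)+b$. All transcendental meromorphic solutions arise in this way. For the sufficiency we prove that every equation $f(z+1)=R(z,f)$, with $R$ rational in both arguments and non-constant in $f$, has a transcendental meromorphic solution. These results extend the Malmquist--Steinmetz theorem of Zhang and Korhonen beyond the equation $f(z+1)^n=R(z,f)$ and supply a converse.
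\end{abstract}

\maketitle

\section{Introduction}

The use of meromorphic solutions to single out differential equations goes back to Malmquist \cite{Mal}, who proved that $f'=R(z,f)$, with $R$ rational, can have a transcendental meromorphic solution only if it is a Riccati equation. The binomial equation $(f')^n=R(z,f)$ was classified by Steinmetz \cite{St} and by Bank and Kaufman \cite{BK}, and the general equation $F(z,f,f')=0$ was treated by Eremenko \cite{Er}; see also \cite[Chapter~10]{La}. On the difference side, Yanagihara \cite{Yan} proved that
\begin{equation}\label{explicit}
f(z+1)=R(z,f(z))
\end{equation}
has no transcendental meromorphic solution of finite order when $\deg_fR\ge2$, and Ablowitz, Halburd and Herbst \cite{AHH} proposed finite-order solutions as a test of integrability. Korhonen and Zhang \cite{KZ} then took up the binomial equation
\begin{equation}\label{binomial}
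f(z+1)^n=R(z,f(z)).
\end{equation}
The main theorem of Zhang and Korhonen \cite{ZK1} asserts, with no growth assumption, that an equation \eqref{binomial} with a transcendental meromorphic solution reduces to the case $n=1$ or to one of $27$ equations. A case omitted in \cite{KZ} is supplied in \cite{ZK2}, where the full list is counted as $30$ equations.

These theorems are confined to binomial equations, and the conditions they give are necessary ones. The existence of solutions is discussed in \cite{ZK1} for autonomous equations, by means of the theorems of Shimomura \cite{Sh} and Yanagihara \cite{Yan} on $f(z+1)=R(f(z))$. For non-autonomous equations \eqref{explicit}, the case of degree one is covered by the linear theory \cite{Pr}. Halburd, Korhonen, Liu and Meng \cite{HKLM} constructed global solutions when $R(z,0)=0$ and $\partial_fR(z,0)$ is a constant of modulus greater than~$1$, allowing meromorphic coefficients of restricted growth. We know of no earlier existence theorem for an arbitrary rational $R(z,f)$.

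The purpose of this paper is to give a necessary and sufficient condition for the general first-order equation
\begin{equation}\label{main}
F(z,f(z),f(z+1))=0,
\end{equation}
where $F$ is any non-zero polynomial in three variables. Meromorphic means meromorphic in $\C$ unless a domain is named. Our results can be summarized in the following

\begin{theorem}\label{A}
Equation \eqref{main} has a transcendental meromorphic solution if and only if one of the following identities holds:
\begin{enumerate}
\item[(I)] $F\bigl(z,\phi(z,w),\phi(z+1,R(z,w))\bigr)\equiv0$;
\item[(II)] $F\bigl(z,\phi(z,R(z,w)),\phi(z+1,w)\bigr)\equiv0$;
\item[(III)] $F\bigl(z,\phi(z,e^{\zeta}),\phi(z+1,e^{a\zeta})\bigr)\equiv0$, where $a\in\Q\setminus\{0,\pm1\}$;
\item[(IV)] $F\bigl(z,\Phi(z,\zeta),\Phi(z+1,a\zeta+b)\bigr)\equiv0$, where $a,b\in\C$ and $a\ne0$.
\end{enumerate}
Here $\phi,R\in\C(z,w)$ are non-constant in $w$, and $\Phi$ is non-constant in $\zeta$ and rational in $z$, $\wp(\zeta)$, $\wp'(\zeta)$, where $\wp$ is the Weierstrass function of a lattice independent of $z$.
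\end{theorem}

Each half is proved in a more precise form. Theorem~\ref{B} shows that \emph{every} transcendental meromorphic solution comes from one of the four substitutions. Theorem~\ref{C} shows that \emph{every} equation \eqref{explicit} with $\deg_fR\ge1$ has a transcendental meromorphic solution.

The necessity part takes one result from Nevanlinna theory, namely the following extension of Picard's uniformization theorem. It is contained in Yamanoi's work on functional equations with small coefficients \cite[Section~1]{Yam}; for rational coefficients see also Zaidenberg \cite{Za}.

\begin{theorem}\label{picard}
If two transcendental meromorphic functions satisfy an absolutely irreducible polynomial equation with coefficients in $\C(z)$, then the curve defined by this equation has genus at most one.
\end{theorem}

We apply it to the fields generated by arbitrarily many consecutive shifts of $f$. The stable degrees of this tower are Cohn's limit degrees \cite{Co}, and the ramification count in Lemma~\ref{orbifold} adapts an argument of Pakovich \cite{Pa} on fibre products of small genus. The existence proof combines the Newton polygon method for differential equations (see \cite{Ca}), a descent by residues in the spirit of Camacho and Sad \cite{CS}, and Fatou's index argument for a weakly repelling fixed point (see \cite[\S12]{Mi1}).

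The paper is arranged as follows. Section~\ref{lemmas} contains lemmas on the fields of shifts. In section~\ref{necessity} we determine the solutions of \eqref{main}. In section~\ref{existence} we solve \eqref{explicit} and finish the proof of Theorem~\ref{A}. Section~\ref{discussion} deals with solutions of slow growth and with a question left open in \cite{ZK1}. Throughout, we write $\ov f=f(z+1)$ and $\Delta f=\ov f-f$.

\section{Lemmas on the shifts}\label{lemmas}

Let $k=\C(z)$, let $K$ be an algebraic closure of $k$, and put $\G=\operatorname{Gal}(K/k)$. The field $k$ is algebraically closed in the field $\M$ of meromorphic functions. Hence $K\M=K\otimes_k\M$ is a field, and every field $E$ with $k\subset E\subset\M$ is the fixed field of $\G$ in $KE$. We fix an extension of the shift to $K$ and obtain an automorphism $\sigma$ of $K\M$ which normalizes $\G$.

Two standard facts will be used. By Tsen's theorem, a function field of genus zero over $k$ is rational. By the invariance of coverings under extension of an algebraically closed ground field \cite[\S6.3]{Se}, we have:
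\begin{enumerate}
\item[(R)] If all critical values of $A\in K(w)\setminus K$ lie in $\C\cup\{\infty\}$, then $A=A_0\circ L$, where $A_0\in\C(w)$ and $L$ is a M\"obius transformation over $K$.
\end{enumerate}

\begin{lemma}\label{galois}
If $\mathfrak N$ is an open normal subgroup of $\G$ and $\sigma\mathfrak N\sigma^{-1}=\mathfrak N$, then $\mathfrak N=\G$.
\end{lemma}

\begin{proof}
The fixed field of $\mathfrak N$ is a finite extension of $k$ preserved by $\sigma$. Its branch points in $\C$ form a finite set invariant under $z\mapsto z+1$, so there are none. Since $\C$ is simply connected, the extension is trivial.
\end{proof}

\begin{lemma}\label{isogeny}
If an elliptic curve $Y$ over $K$ is isogenous to its shift $Y^\sigma$, then its $j$-invariant is constant.
\end{lemma}

\begin{proof}
Outside a finite set, the branches of the algebraic function $j(Y)$ can be written locally as $J(\tau(z))$, where $J$ is the modular function and $\tau$ is holomorphic with $\im\tau>0$. Since $j(Y)$ and $\sigma j(Y)$ satisfy a modular equation, each branch of $\tau(z+1)$ is the image of a branch of $\tau(z)$ under an element of $GL_2^+(\Q)$, and conversely. Thus the finite set of points at which some branch of $\tau$ is singular is invariant under $z\mapsto z+1$, and so is empty. Then $\tau$ is entire with $\im\tau>0$, hence constant.
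\end{proof}

Now let $f$ be a transcendental meromorphic solution of \eqref{main}. For an interval $I=[i,j]$ of integers put
\[
E_I=k(\sigma^if,\dots,\sigma^jf)\subset\M .
\]
By \eqref{main} this is a function field in one variable over $k$. Let $X_I$ be the smooth projective curve over $K$ with function field $KE_I$. By Theorem~\ref{picard}, its genus is $0$ or $1$.

The degrees $[E_{[i,j+1]}:E_I]$ and $[E_{[i-1,j]}:E_I]$ depend only on $j-i$ and do not increase with it. So there is an $m$ such that they have fixed values $p$ and $q$, respectively, whenever $j-i\ge m$. We call such intervals \emph{long}, and we increase $m$ when convenient.

For a function $\nu$ on a rational curve, with values in $\{1,2,\dots,\infty\}$ and equal to $1$ outside a finite set, put
\[
\chi(\nu)=2-\sum_P\Bigl(1-\frac1{\nu(P)}\Bigr).
\]
The points with $\nu(P)>1$ are called \emph{singular}. If $\chi(\nu)=0$, then the list of their values, the \emph{signature}, is one of
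\[
(\infty,\infty),\quad(2,2,\infty),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).
\]

\begin{lemma}\label{orbifold}
Suppose that all $X_I$ have genus zero and that $p,q\ge2$. Then each $X_I$ with $I$ long carries a function $\nu_I$ with $\chi(\nu_I)=0$. These functions are compatible with $\G$ and $\sigma$. Moreover, if $I\subset J$ are long and $X_J\to X_I$ maps $P'$ to $P$ with ramification index $e$, then
\begin{equation}\label{cover}
\nu_I(P)=e\,\nu_J(P').
\end{equation}
\end{lemma}

\begin{proof}
Fix a long interval $I=[i,j]$ and write $X_{l,r}=X_{[i-l,j+r]}$. The map $X_{l,r}\to X_I$ has degree $q^lp^r$, so the function fields of $X_{l,0}$ and $X_{0,r}$ are linearly disjoint over that of $X_I$. For $P\in X_I$, let $\nu_r^+(P)$ be the least common multiple of the ramification indices of $X_{0,r}\to X_I$ above $P$. Define $\nu_l^-(P)$ in the same way from $X_{l,0}$. These sequences are non-decreasing; denote their limits by $\nu^+(P)$ and $\nu^-(P)$.

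Suppose that $P'\in X_{l,0}$ lies above $P$ with an index $e'$ not divisible by $\nu_r^+(P)$. Then some $P''\in X_{0,r}$ above $P$ has an index $e''\nmid e'$. By linear disjointness there is a point of $X_{l,r}$ above both $P'$ and $P''$, and its index over $P'$ is $e''/\gcd(e',e'')>1$. But $X_{l,r}\to X_{l,0}$ is a map of degree $p^r$ between rational curves, so it has fewer than $2p^r$ critical values. We have shown:
\begin{enumerate}
\item[($*$)] With fewer than $2p^r$ exceptions, the points of $X_{l,0}$ above $P$ have index divisible by $\nu_r^+(P)$.
\end{enumerate}
The Riemann--Hurwitz formula for $X_{l,0}\to X_I$ now gives
\[
2q^l-2\ge\sum_{\nu_r^+(P)>1}\Bigl(q^l-\frac{q^l}{\nu_r^+(P)}-2p^r\Bigr).
\]
Dividing by $q^l$ and letting $l\to\infty$, we get $\chi(\nu_r^+)\ge0$. In particular $\nu_r^+$ has at most four singular points.

The Galois closure of $X_{0,r}\to X_I$ has some degree $N\ge p^r$, and index $\nu_r^+(P)$ at all points above $P$. Its Euler characteristic is $N\chi(\nu_r^+)$, whence $\chi(\nu_r^+)\le2p^{-r}$. It follows that $\chi(\nu^+)=0$, and by symmetry $\chi(\nu^-)=0$.

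If $\nu^-(P)$ is finite, then the number of points of $X_{l,0}$ above $P$ tends to infinity with $l$, and ($*$) gives $\nu_r^+(P)\le\nu^-(P)$ for all $r$. Thus $\nu^+\le\nu^-$, and by symmetry $\nu^+=\nu^-$. We call this function $\nu_I$. Its definition is compatible with $\G$ and $\sigma$.

It suffices to prove \eqref{cover} when $J$ has one more element than $I$, say $J=[i,j+1]$. Put $\nu'(P')=\nu_I(P)/e$. Since ramification indices multiply in towers, the description by $\nu^+$ gives $\nu_J\le\nu'$. By the Riemann--Hurwitz formula, $\chi(\nu')=p\chi(\nu_I)=0=\chi(\nu_J)$. Hence $\nu_J=\nu'$. For $J=[i-1,j]$ we use $\nu^-$ instead.
\end{proof}

\section{Equation \eqref{main} with a transcendental solution}\label{necessity}

For the solutions of \eqref{main} we prove the following

\begin{theorem}\label{B}
Every transcendental meromorphic solution $f$ of \eqref{main} has one of the following forms, with data that satisfy the corresponding identity in Theorem~\ref{A}:
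\begin{enumerate}
\item[(I)] $f=\phi(z,g)$, where $g$ is meromorphic and $\ov g=R(z,g)$;
\item[(II)] $f=\phi(z,g)$, where $g$ is meromorphic and $g=R(z,\ov g)$;
\item[(III)] $f=\phi(z,e^h)$, where $\ov h=ah$;
\item[(IV)] $f=\Phi(z,h)$, where $\ov h=ah+b$.
\end{enumerate}
In \emph{(III)} and \emph{(IV)}, $h$ is non-constant and $h^n$ is entire for some $n\in\{1,2,3,4,6\}$. If $n>1$, then $b=0$, the equation for $h$ is understood as $\ov{h^n}=a^nh^n$, and $\phi(z,e^\zeta)$ or $\Phi(z,\zeta)$ is invariant under $\zeta\mapsto e^{2\pi i/n}\zeta$.
\end{theorem}

The proof is divided according to the genus of the curves $X_I$ and the values of $p$ and $q$.

\subsection{Equation \eqref{main} with a curve of genus one}\label{genusone}

Suppose that $E=E_{[0,m]}$ has genus one. Then so does $E'=E_{[0,m+1]}$, which contains both $E$ and $\sigma E$. Hence the Jacobian $Y$ of $E$ is isogenous over $k$ to $Y^\sigma$. Isogenous curves have the same places of bad reduction \cite[VII.7.2]{Si}. So the finite set of points of $\C$ at which $Y$ has bad reduction is shift-invariant, and therefore empty.

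A minimal Weierstrass equation of $Y$ over $\C[z]$ thus has a non-zero constant discriminant $g_2^3-27g_3^2$. A curve of genus one has no non-constant polynomial parametrization, so $g_2$ and $g_3$ are constants. We may therefore write $Y=\C/\Lambda$. For an entire function $h$, put $\mathcal W(h)=k(\wp(h),\wp'(h))$, where $\wp$ belongs to $\Lambda$.

Let $X$ be the curve over $k$ with function field $E$, and let $D$ be a $k$-rational divisor on $X$ of degree $N>0$. The map $x\mapsto[Nx-D]$ is a $k$-morphism $X\to Y$. Over $K$ it becomes multiplication by $N$, after a suitable identification of $X$ with $Y$.

The inclusion $E\subset\M$ is an $\M$-point $\xi$ of $X$. Its image in $Y$ is a holomorphic map $\C\to\C/\Lambda$, which we write as $Nh\bmod\Lambda$ with $h$ entire. Then $\xi$ differs from $h\bmod\Lambda$ by a torsion point, and so $KE=K\mathcal W(h)$. Taking $\G$-invariants, we obtain $E=\mathcal W(h)$. In particular $f=\Phi(z,h)$.

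The extension $KE'/KE$ is unramified, since both fields have genus one. It is therefore contained in the Galois extension $K\mathcal W(h/N')$ for some $N'$, and so $E'\subset\mathcal W(h/N')$. This means that $\ov h\bmod\Lambda$ is the image of $h/N'\bmod\Lambda$ under a non-constant $k$-morphism $Y\to Y$. All endomorphisms of $Y$ are defined over $\C$, and $Y(k)=Y(\C)$. Hence $\ov h=ah+b$ with constants $a\ne0$ and $b$.

Finally, the left side of identity (IV) lies in $k(\wp(\zeta/N'),\wp'(\zeta/N'))$, and the substitution $\zeta=h(z)$ is injective on this field. So \eqref{main} implies (IV).

\subsection{Equation \eqref{main} with genus zero and $\min\{p,q\}=1$}

From now on all $X_I$ have genus zero. Write $E_{[0,m]}=k(g)$ and $f=\phi(z,g)$. If $p=1$, then $\ov g\in E_{[0,m+1]}=k(g)$. If $q=1$, then $g\in E_{[0,m+1]}=E_{[1,m+1]}=k(\ov g)$. Since $g$ and $\ov g$ are transcendental over $k$, we obtain (I) and (II), respectively.

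\subsection{Equation \eqref{main} with genus zero and $p,q\ge2$}\label{euclid}

We apply Lemma~\ref{orbifold}. By \eqref{cover}, each of the signatures $(\infty,\infty)$ and $(2,2,2,2)$ passes from a long interval to all larger ones. After increasing $m$, we may thus assume that all $X_I$ with $I$ long have the same number of singular points.

\medskip
\noindent\textbf{Case 1:} there are two singular points.

\smallskip
For long intervals $I\subset J$, the singular points of $X_J$ map bijectively to those of $X_I$, with total ramification. The kernel of the action of $\G$ on the two points is therefore independent of $I$, and so it is normalized by $\sigma$. By Lemma~\ref{galois}, both points are $k$-rational.

Choose generators $g$ of $E_{[0,m]}$ and $t$ of $E_{[0,m+1]}$ with their zero and pole at the singular points. We may arrange that $g=c_0t^p$ and $\ov g=c_1t^{q'}$, where $q'=\pm q$ and $c_0,c_1\in k$. Since $k(t)=k(g,\ov g)$, we have $\gcd(p,q)=1$, and
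\[
\ov g^{\,p}=c\,g^{q'},\qquad c\in k\setminus\{0\}.
\]
For all but finitely many $z_0$, one of the sequences $z_0,z_0+1,\dots$ and $z_0-1,z_0-2,\dots$ avoids the zeros and poles of $c$. Comparing orders along that sequence shows that $\ord_{z_0}g$ is divisible by all powers of $p$ or by all powers of $q$. So it is zero.

Thus $g=re^h$ with $r\in k$ and $h$ entire. The function $\exp(p\ov h-q'h)$ is rational without zeros or poles, hence constant. Therefore $\ov h=ah+b$ with $a=q'/p\ne\pm1$, and adding a constant to $h$ makes $b=0$. Then $f=\phi(z,e^h)$, and identity (III) holds because $e^{h/p}$ is transcendental over $k$.

\medskip
\noindent\textbf{Case 2:} there are three or four singular points.

\smallskip
We first remove the dependence on $z$. If there are four singular points, let $Y_I$ be the double cover of $X_I$ branched at them. For $J=I\cup(I+1)$, relation \eqref{cover} shows that $Y_J$ maps onto both $Y_I$ and $Y_{I+1}=Y_I^\sigma$. By Lemma~\ref{isogeny}, the cross-ratio of the four points is constant.

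So in either case $X_I$ has a coordinate $G$ whose values at all singular points lie in $\C\cup\{\infty\}$. The field $C_I=\C(G)$ does not depend on the choice of $G$, because a M\"obius transformation is determined by three values. It follows that $\G$ preserves $C_I$ and that $\sigma C_I=C_{I+1}$.

For $I\subset J$, the critical values of $X_J\to X_I$ are singular points of $X_I$. By (R), $X_J$ has a coordinate $G'$ with $G\in\C(G')$. The singular points of $X_J$ lie above those of $X_I$, so $G'$ has constant values there. Hence $C_I\subset C_J$.

Let $\mathfrak N_I$ be the kernel of the action of $\G$ on $C_I$. An element that fixes all singular points belongs to $\mathfrak N_I$, so this open normal subgroup has index at most $24$. Since $\mathfrak N_I$ decreases as $I$ grows, it is eventually independent of $I$, and is then normalized by $\sigma$. By Lemma~\ref{galois}, $\G$ acts trivially on every $C_I$. Thus $C_I\subset E_I$.

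Write $C_{[0,m+r]}=\C(G_r)$ and $G=G_0$. These functions are meromorphic, and
\begin{equation}\label{auto}
f=\phi_0(z,G),\qquad G=A_r(G_r),\qquad \ov G=B(G_1),
\end{equation}
where $\phi_0\in k(w)$, while $A_r,B\in\C(w)$ have degrees $p^r$ and $q$. If the signature is $(2,2,\infty)$, then the value with $\nu=\infty$ has a single preimage under $A_r$. The multiplicity with which $G$ takes this value is divisible by every $p^r$, so $G$ omits it.

The singular values of $G$ and $G_1$ define complex orbifolds $\mathcal O$ and $\mathcal O_1$ of Euler characteristic zero, the point with $\nu=\infty$ being deleted. By \eqref{cover}, both $A_1$ and $B$ are orbifold coverings $\mathcal O_1\to\mathcal O$. We recall the uniformization of such orbifolds; see \cite[Appendix~E]{Mi1} and \cite{Mi2}. Let $\Theta_1:\C\to\mathcal O_1$ be a universal covering. Then $\Theta=A_1\circ\Theta_1$ and $B\circ\Theta_1$ are universal coverings of $\mathcal O$, so
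\begin{equation}\label{lift}
B\circ\Theta_1=\Theta\circ\ell,\qquad\ell(\zeta)=a\zeta+b,\quad a\ne0.
\end{equation}
The deck group $\Gamma$ of $\Theta$ consists of a discrete group $\Lambda$ of translations and of rotations of orders $2$, $3$, $4$ or $6$. For the signature $(2,2,\infty)$ we may take $\Lambda=2\pi i\Z$, and $\Theta$ is rational in $e^\zeta$. Otherwise $\Lambda$ is a lattice and $\Theta$ is elliptic. By \eqref{lift}, $a\Lambda$ is commensurable with $\Lambda$.

Define $h$ on a small generic disc by $G_1=\Theta_1(h)$. Then $G=\Theta(h)$ and $\ov G=\Theta(\ell(h))$. The function $h$ continues analytically along all paths avoiding the discrete set on which $G$ takes singular values, and it stays bounded near the points of that set. Its branches on the disc are $\gamma(h)$, where $\gamma$ runs through a subgroup $\Gamma_0$ of $\Gamma$. After composing $\ell$ on the left with an element of $\Gamma$, the multivalued functions $h(z+1)$ and $\ell(h(z))$ coincide. Comparing their branches gives
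\begin{equation}\label{normal}
\Gamma_0\,\ell=\ell\,\Gamma_0 .
\end{equation}

We claim that $a$ is not a root of unity. Otherwise the period groups $a^{-r}\Lambda$ of the functions $\Theta\circ\ell^r$ have a common subgroup of finite index, and all these functions lie in one finite extension of $\C(\Theta)$. Since $\sigma^rG=\Theta(\ell^r(h))$, this contradicts $[k(G,\dots,\sigma^rG):k(G)]=p^r$.

We move the origin to the fixed point of $\ell$, so that $b=0$. By \eqref{normal}, the translations in $\Gamma_0$ form a discrete group $\Lambda_0$ with $a\Lambda_0=\Lambda_0$. If $\Lambda_0\ne0$, then $a$ permutes its shortest non-zero vectors and is a root of unity. Hence $\Lambda_0=0$, and $\Gamma_0$ is a cyclic group of rotations of order $n\in\{1,2,3,4,6\}$. If $n>1$, then \eqref{normal} shows that its centre is the origin.

Thus $h^n$ is single-valued and locally bounded, hence entire, and $f=\phi_0(z,\Theta(h))$. Since $G_1$ is transcendental over $k$, equations \eqref{main}, \eqref{auto} and \eqref{lift} give
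\[
F\bigl(z,\phi_0(z,\Theta(\zeta)),\phi_0(z+1,\Theta(a\zeta))\bigr)\equiv0 .
\]
This is (III) or (IV), and the proof of Theorem~\ref{B} is complete.\qed

\section{Equation \eqref{explicit} with $d=\deg_fR\ge1$}\label{existence}

For equation \eqref{explicit} we prove the following

\begin{theorem}\label{C}
Let $R\in\C(z,w)$ be non-constant in $w$. Then equation \eqref{explicit} has a transcendental meromorphic solution.
\end{theorem}

\subsection{Solutions on left domains}

Write $z=x+iy$. A \emph{left domain} is a set $\{x<-\psi(y)\}$ with $\psi$ continuous. Its translates by positive integers exhaust $\C$, so a meromorphic solution of \eqref{explicit} on a left domain extends, by the equation, to a solution on $\C$. We mostly use
\[
\Omega_T=\{x<-Te^{|y|}\},
\]
where $T$ is large and may be increased at each step. On $\Omega_T$ we fix a branch of $\log z$, and we have $|z|\asymp|x|$ and $|y|\le\log|x|$.

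Identifying $z$ with $z+1$ in $\Omega_T$ gives the open Riemann surface $\C/\Z$. A linear system $\ov Y=A(z)Y$, with $A$ holomorphic and invertible on $\Omega_T$, defines a holomorphic vector bundle on $\C/\Z$. This bundle is trivial and its first cohomology vanishes \cite[\S\S26, 30]{Fo}. Consequently the system has a holomorphic invertible matrix solution on $\Omega_T$, and $\ov Y=AY+b$ has a holomorphic solution for every holomorphic $b$.

\begin{lemma}\label{local}
Let $\lambda(z)$ and $E(z,\eta)$ be holomorphic for $z\in\Omega_T$ and $|\eta|<1$, with $E=O(|x|^{-N})$ uniformly. Consider the equation
\begin{equation}\label{model}
\ov\eta=\lambda(z)\eta+E(z,\eta).
\end{equation}
\begin{enumerate}
\item[(a)] If $|\lambda|\le1+C/|x|$, where $C\ge0$ and $N>C+1$, then for large $T$ there is a holomorphic solution $\eta=O(|x|^{1-N})$ on $\Omega_T$.
\item[(b)] If $|\lambda|\ge1+c|x|^{-\theta}$, where $c>0$, $0\le\theta<1$ and $N\ge2$, then there are uncountably many holomorphic solutions on left domains, no two of which agree on a left domain.
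\end{enumerate}
\end{lemma}

\begin{proof}
(a) On the holomorphic functions on $\Omega_T$ bounded by $1/2$, consider the operator
\[
(\mathcal T\eta)(z)=\sum_{j\ge1}\Bigl(\prod_{i=1}^{j-1}\lambda(z-i)\Bigr)E(z-j,\eta(z-j)).
\]
The product has modulus at most $(1+j/|x|)^C$, so $\mathcal T\eta=O(|x|^{1-N})$. By Cauchy's estimate for $\partial_\eta E$, the Lipschitz constant of $\mathcal T$ in the supremum norm is $O(T^{1-N})$. For large $T$ there is a fixed point, and it solves \eqref{model}.

(b) By Rouch\'e's theorem, the right side of \eqref{model} has a holomorphic inverse $\psi_z$ on $|\eta|<2/3$, with $\lambda(z)\psi_z(\eta)=\eta+O(|x|^{-2})$. On $D=\{|\eta|<1/2\}$ we therefore have
\[
\psi_z(D)\subset D,\qquad\lambda(z)\psi_z'=1+O(|x|^{-2}).
\]
For $\eta\in D$ put $\eta_0=\eta$ and $\eta_j=\psi_{z-j}(\eta_{j-1})$. Define $\varphi_z$ on $D$ by
\[
\varphi_z(0)=0,\qquad\varphi_z'(\eta)=\prod_{j\ge1}\lambda(z-j)\psi_{z-j}'(\eta_{j-1}).
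\]
The product converges uniformly and equals $1+O(1/|x|)$. So $\varphi_z$ is univalent, depends holomorphically on $z$, and its image contains $\{|Y|<1/4\}$. Comparing derivatives in $\eta$, we find
\[
\varphi_{z+1}=\lambda(z)\,\varphi_z\circ\psi_z+b(z),\qquad b(z)=-\lambda(z)\varphi_z(\psi_z(0))=O(|x|^{-2}).
\]

The linear equation $\ov Y=\lambda Y+b$ has uncountably many holomorphic solutions on $\Omega_T$. For each of them and for $j>j_0$,
\[
|Y(z-j)|\le|Y(z-j_0)|\prod_{j_0<i\le j}|\lambda(z-i)|^{-1}+\sum_{i>j_0}|b(z-i)| .
\]
Since $\theta<1$, it follows that $Y(z-j)\to0$ locally uniformly as $j\to\infty$. Hence $|Y|<1/4$ on a left domain, and there $\eta(z)=\varphi_z^{-1}(Y(z))$ solves \eqref{model}.
\end{proof}

\subsection{Equation \eqref{explicit} with $d=1$}

This case is classical. Let $(Y_{ij})$ be an invertible matrix solution on $\Omega_T$ of the linear system given by the matrix of $R$. For every entire function $\omega$ of period $1$, the quotient $(Y_{11}\omega+Y_{12})/(Y_{21}\omega+Y_{22})$ solves \eqref{explicit}. The four solutions with $\omega=0,1,2,e^{2\pi iz}$ have a transcendental cross-ratio, so one of them is transcendental.

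\subsection{Equation \eqref{explicit} with $d\ge2$}

Throughout this subsection we assume, for a contradiction, that \emph{every meromorphic solution of \eqref{explicit} is rational}. We will find $d+1$ rational solutions whose multipliers violate a fixed point formula.

Choose $c\in\C$ with $R(z,c)\not\equiv c$ and replace $f$ by $1/(f-c)$. Then $R=P/Q$, where $P,Q\in k[w]$ are coprime and $\deg P\le\deg Q=d$.

The finiteness of the set of rational solutions is due to Ingram \cite{In}, who gives an effective bound. We include a short proof of what we need.

\begin{lemma}\label{finite}
Equation \eqref{explicit} has only finitely many rational solutions.
\end{lemma}

\begin{proof}
For rational $f$, the standard height estimate $\deg R(z,f(z))=d\deg f+O(1)$ bounds the degree of a solution. The solutions of a given degree form an algebraic variety. If it is infinite, then it contains a curve, and we obtain a solution $f(z,t)$ which is rational in $z$ and in a point $t$ of that curve, of degree $N\ge1$ in $t$. The two sides of \eqref{explicit} then have degrees $N$ and $dN$ in $t$, which is impossible.
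\end{proof}

Let $\mathcal P=\bigcup_N\C((z^{-1/N}))$ be the field of formal Puiseux series at infinity, on which the shift acts by the binomial expansion. Denote by $\delta(\alpha)$ the largest exponent in $\alpha\in\mathcal P$, with $\delta(0)=-\infty$. A \emph{formal solution} is an $\alpha\in\mathcal P$ with $\ov\alpha\,Q(\alpha)=P(\alpha)$. Since $P$ and $Q$ are coprime, it has $Q(\alpha)\ne0$. Its \emph{multiplier} is $\lambda=R_w(z,\alpha)$.

\begin{lemma}\label{formal}
Every formal solution is a rational function, and its multiplier satisfies $|\lambda(\infty)|\le1$.
\end{lemma}

\begin{proof}
For a large integer $M$, let $\alpha_M$ be the sum of the terms of $\alpha$ with exponent greater than $-2M$. By Taylor's formula, the substitution $f=\alpha_M+z^{-M}\eta$ turns \eqref{explicit} into an equation \eqref{model} with linear coefficient and error
\[
\lambda_M=(1+1/z)^MR_w(z,\alpha_M),\qquad E=O(|x|^{C_0-M}),
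\]
where $C_0$ is independent of $M$. Let $\lambda^*$ be the sum of the terms of $\lambda$ with exponent greater than $-1$. For $T=T(M)$ large we have $|R_w(z,\alpha_M)-\lambda^*|\le C_1/|x|$ on $\Omega_T$, with $C_1$ also independent of $M$.

On $\Omega_T$, one of the following holds:
\begin{equation}\label{dichotomy}
|\lambda^*|\le1+C/|x|,\qquad\text{or}\qquad|\lambda^*|\ge1+c|x|^{-\theta}\quad(c>0,\ 0\le\theta<1).
\end{equation}
This is clear if $\delta(\lambda)\ne0$. If $\delta(\lambda)=0$, then the derivative of $\lambda^*$ is $O(|x|^{-1-\epsilon})$ for some $\epsilon>0$. As $|y|\le\log|x|$, we get $\lambda^*(x+iy)=\lambda^*(x)+O(1/|x|)$. Now $|\lambda^*(x)|^2-1$ is a finite real combination of powers of $|x|$, and its leading term decides \eqref{dichotomy}.

In the second alternative, $\lambda_M$ satisfies the hypothesis of Lemma~\ref{local}(b). This gives uncountably many meromorphic solutions, contrary to Lemma~\ref{finite}. So the first alternative holds.

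Since $|1+1/z|\le1$ on $\Omega_T$, Lemma~\ref{local}(a) applies for every large $M$ and gives a solution $\alpha_M+O(|z|^{-M})$. These solutions are rational and lie in a finite set. One of them occurs for infinitely many $M$, and its expansion at infinity is $\alpha$. Thus $\alpha$ and $\lambda$ are rational, and the first alternative gives $|\lambda(\infty)|\le1$.
\end{proof}

We next set up the Newton polygon. For $\alpha\in\mathcal P$, the substitution $f=\alpha+v$ turns \eqref{explicit} into $Q_\alpha(v)\Delta v=P_\alpha(v)$, where
\begin{align*}
Q_\alpha(v)&=Q(\alpha+v)=\sum_jQ_{\alpha,j}v^j,\\
P_\alpha(v)&=P(\alpha+v)-(\ov\alpha+v)Q(\alpha+v)=\sum_jP_{\alpha,j}v^j .
\end{align*}
With $Q_{\alpha,-1}=0$ and $s\in\mathbb R$, put
\[
n_j=\max\{\delta(P_{\alpha,j}),\,\delta(Q_{\alpha,j-1})-1\},\qquad\mathcal N_\alpha(s)=\max_j(n_j+js).
\]
The function $\mathcal N_\alpha$ is convex and piecewise linear, with finitely many break points, all rational.

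Let $A(u)$ and $B(u)$ be the coefficients of $z^{\mathcal N_\alpha(s)}$ in $z^{s-1}Q_\alpha(z^su)$ and in $P_\alpha(z^su)$, respectively, and put
\[
H(u)=B(u)-suA(u).
\]
Thus to each pair $(\alpha,s)$ we attach two complex polynomials $A$ and $H$, not both zero. An index $j$ attains the maximum $\mathcal N_\alpha(s)$ exactly when $u^j$ occurs in $uA$ or in $H$.

If $\alpha'=\alpha+\beta$, then $Q_{\alpha'}(v)=Q_\alpha(v+\beta)$ and $P_{\alpha'}(v)=P_\alpha(v+\beta)-Q_\alpha(v+\beta)\Delta\beta$. If $\beta=cz^s+{}$lower terms, then $\Delta\beta=csz^{s-1}+{}$lower terms. This gives the following rule, in which $c=0$ is allowed:
\begin{enumerate}
\item[(T)] Adding $cz^s+{}$lower terms to $\alpha$ replaces $A(u)$ and $H(u)$ by $A(u+c)$ and $H(u+c)$.
\end{enumerate}
In particular, $A$ and $H$ depend only on the disc $D(\alpha,s)=\{\beta\in\mathcal P:\delta(\beta-\alpha)<s\}$.

We call $(\alpha,s)$ \emph{differential} if $A\ne0$. In that case we regard $V=H/A$ as the rational vector field $V(u)\,d/du$ on the Riemann sphere. The \emph{eigenvalue} of $V$ at a zero is its derivative in a local coordinate. Thus $V=\mu u$ has eigenvalue $\mu$ at $0$ and $-\mu$ at $\infty$.

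\begin{lemma}\label{neutral}
For every differential pair, $V\not\equiv0$, and the eigenvalue at each zero of $V$, including a zero at $\infty$, has non-zero real part.
\end{lemma}

\begin{proof}
By (T) we may assume that $\alpha$ is a finite sum. The substitution $f=\alpha+z^su$ gives
\begin{equation}\label{slow}
\bigl(A(u)+\varepsilon_1(z,u)\bigr)\,z\Delta u=H(u)+\varepsilon_2(z,u).
\end{equation}
Here $\varepsilon_1,\varepsilon_2$ are polynomials in $u$ whose coefficients are holomorphic and $O(|z|^{-\epsilon})$ on $\Omega_T$, for some $\epsilon\in(0,1)$. If the lemma fails, we will bring \eqref{slow} to the form
\begin{equation}\label{flat}
\ov\eta=\eta+E(z,\eta),\qquad E=O(|z|^{-1-\epsilon/3})\quad\text{for }|\eta|<2,
\end{equation}
with $E$ holomorphic. For any $\eta_0$ with $|\eta_0|<1$, Lemma~\ref{local}(a) applied to $\eta-\eta_0$ then gives a solution tending to $\eta_0$.

If $V\equiv0$, take $u=c+\rho\eta$, where $A(c)\ne0$ and $\rho>0$ is small. This gives \eqref{flat}, and so uncountably many solutions of \eqref{explicit}, contrary to Lemma~\ref{finite}.

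Suppose now that $V\not\equiv0$ has a zero with eigenvalue $i\gamma$, where $\gamma$ is real. We choose a solution $U(\tau)$ of $U'=V(U)$ on a half-strip $\re\tau>\tau_0$, $|\im\tau|<3$, as follows. If $\gamma\ne0$, then $U$ is $\rho e^{i\gamma\tau}$ in a linearizing coordinate at the zero, with $\rho$ small. If $\gamma=0$, then the zero has some order $l+1\ge2$. In a local coordinate $\xi$, a primitive of $du/V$ is asymptotic to a constant multiple of $\xi^{-l}$. We let $U$ be its inverse on a suitable sector, so that $\xi\sim c\tau^{-1/l}$.

In both cases $U$, $1/U'$ and $1/A(U)$ are bounded by a power of $|\tau|$. By Cauchy's estimates, so are $U'$ and $U''$ on narrower half-strips. Also, $U(\tau_1)=U(\tau_2)$ implies $\im\tau_1=\im\tau_2$.

Put $\tau=\log(-z)$ and $u=U(\tau+\eta)$. Since $\Delta\tau=1/z+O(z^{-2})$, equation \eqref{slow} reads
\[
\ov u=u+\frac{V(u)}z+O(|z|^{-1-\epsilon/2})=U(\ov\tau+\eta)+O(|z|^{-1-\epsilon/2}).
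\]
By the bounds above, $U$ has a local inverse on the disc with centre $U(\ov\tau+\eta)$ and radius $|\tau|^{-C}$, with derivative $O(|\tau|^C)$, for some $C$. Applying this inverse gives \eqref{flat}. Different values of $\im\eta_0$ yield different solutions of \eqref{explicit}, again contrary to Lemma~\ref{finite}.
\end{proof}

By Lemma~\ref{neutral} we always have $H\ne0$, and the zeros of $V$ are simple. So if $A\ne0$, then $\ord_0H\le\ord_0(uA)$ and $\deg H\ge\deg(uA)$. Hence for every pair:
\begin{enumerate}
\item[(S)] The left and right slopes of $\mathcal N_\alpha$ at $s$ are $\ord_0H$ and $\deg H$, respectively.
\end{enumerate}
Moreover $P_{\alpha,d+1}=-Q_{\alpha,d}\ne0$, which shows:
\begin{enumerate}
\item[(L)] For all large $s$, we have $A=0$ and $\ord_0H=d+1$.
\end{enumerate}

\begin{lemma}\label{count}
The disc $D(\alpha,s)$ contains at least $\ord_0H$ formal solutions. In particular, there are at least $d+1$ formal solutions.
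\end{lemma}

\begin{proof}
We use induction on $\mu=\ord_0H$, and may assume $\mu\ge1$. If $\mathcal N_\alpha$ has slope $\mu$ near $-\infty$, then $P_{\alpha,0}=0$ and $\alpha$ is a formal solution. Then $Q_{\alpha,0}\ne0$, so $n_1$ is finite and $\mu=1$, and we are done.

Otherwise let $s_1$ be the largest break point less than $s$. By (S), the polynomial $H_1$ attached to $(\alpha,s_1)$ has degree $\mu$ and $\ord_0H_1<\mu$. For its distinct roots $c$, the discs $D(\alpha+cz^{s_1},s_1)$ are disjoint and contained in $D(\alpha,s)$. If there are at least two roots, then (T) and the induction hypothesis give $\mu$ formal solutions.

It remains to consider $H_1=C(u-c)^\mu$ with $c\ne0$. In this case we replace $(\alpha,s)$ by $(\alpha+cz^{s_1},s_1)$ and repeat. Suppose that the process never stops, and that initially $\alpha\in\C((z^{-1/N}))$. Since $u^0$ and $u^1$ both occur in $H_1$, we have $s_1=n_0-n_1\in\frac1N\Z$, and the same holds at every later step. Therefore $s_i\to-\infty$, and the centres converge formally to some $\beta\in D(\alpha,s)$. By (T) and (S), $\mathcal N_\beta$ has left slope $\mu$ at every $s_i$, so the first paragraph applies to $\beta$. The last assertion of the lemma follows from (L).
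\end{proof}

\begin{lemma}\label{notone}
No formal solution has $\lambda(\infty)=1$.
\end{lemma}

\begin{proof}
Let $(s_1,s_0)$ be an interval on which $\mathcal N_\alpha$ is linear, with slope $j$. There $A=A_0u^{j-1}$ and $B=B_0u^j$, with constants $A_0,B_0$ independent of $s$. If $A_0\ne0$, then $V=(B_0/A_0-s)u$. By (S), we have at finite endpoints:
\begin{enumerate}
\item[(i)] $A_0\ne0$ if and only if $(\alpha,s_0)$ is differential and its field vanishes at $0$. The eigenvalue there is then $B_0/A_0-s_0$.
\item[(ii)] $A_0\ne0$ if and only if $(\alpha,s_1)$ is differential and its field vanishes at $\infty$. The eigenvalue there is then $-(B_0/A_0-s_1)$.
\end{enumerate}
For a differential pair, the poles of $du/V$ are the zeros of $V$. There are at least two, and the residues are the reciprocals of the eigenvalues. By the residue theorem and Lemma~\ref{neutral}, \emph{some eigenvalue has negative real part}.

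We claim that this eigenvalue can only occur at $\infty$. By (T), it suffices to exclude differential pairs with $V(0)=0$ and $\re V'(0)<0$, which we call \emph{attracting}. (If $s$ is irrational, then $0$ is the only finite zero.) By Lemmas~\ref{finite}, \ref{formal} and \ref{count}, the disc of an attracting pair contains a finite, non-zero number of formal solutions. Choose an attracting pair $(\alpha,s)$ for which this number is least, and take $\alpha$ to be one of these solutions.

Let $s_1$ be the largest break point of $\mathcal N_\alpha$ less than $s$, or $-\infty$ if there is none. By (i), the pairs $(\alpha,t)$ with $s_1<t<s$ are differential. Their eigenvalue $B_0/A_0-t$ has negative real part for $t$ near $s$, hence on the whole interval by Lemma~\ref{neutral}. So $s_1$ is finite. By (ii), the eigenvalue of $(\alpha,s_1)$ at $\infty$ has positive real part. Thus there is a finite zero $c$ whose eigenvalue has negative real part.

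If $c=0$, then $(\alpha,s_1)$ is attracting and we repeat the step. As there are finitely many break points, we eventually have $c\ne0$. Then $(\alpha+cz^{s_1},s_1)$ is attracting, and its disc is contained in $D(\alpha,s)\setminus\{\alpha\}$. This contradicts the minimality and proves the claim.

Suppose finally that a formal solution $\alpha$ has $\lambda(\infty)=1$. As $\lambda$ is rational, $\delta(\lambda-1)\le-1$. Since $P_{\alpha,0}=0$ and $P_{\alpha,1}=Q(\alpha)(\lambda-1)$, the pair $(\alpha,s)$ is differential for $s$ near $-\infty$. By (i), it is still differential at the first break point. By the claim, the field there vanishes at $\infty$, and by (ii) the pairs on the next interval are differential. Continuing in this way, we find that $(\alpha,s)$ is differential for all $s$, contrary to (L).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C} for $d\ge2$]
By Lemmas~\ref{formal}, \ref{count} and \ref{notone}, there are distinct rational solutions $f_0,\dots,f_d$ whose multipliers $\lambda_i$ have limits $c_i$ at infinity with $|c_i|\le1$ and $c_i\ne1$. Consider the L\"owner matrix $L$ with entries
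\[
L_{ii}=\lambda_i,\qquad L_{ij}=\frac{R(z,f_i)-R(z,f_j)}{f_i-f_j}=\frac{\ov{f_i}-\ov{f_j}}{f_i-f_j}\quad(i\ne j).
\]
The polynomial $(P(u)Q(v)-P(v)Q(u))/(u-v)$ has degree at most $d-1$ in $u$, and its value at $(f_i,f_j)$ is $Q(f_i)L_{ij}Q(f_j)$. So $L$ has rank at most $d$ over $k$, and $\det L=0$.

The off-diagonal entries tend to $1$ as $z\to\infty$, because $f_i-f_j$ is a non-zero rational function. In the limit we obtain
\[
\prod_{i=0}^d(c_i-1)\cdot\Bigl(1-\sum_{i=0}^d\frac1{1-c_i}\Bigr)=0 .
\]
Hence $\sum_i1/(1-c_i)=1$. But $\re\,1/(1-c_i)\ge1/2$ for each $i$, so $(d+1)/2\le1$. This contradiction completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}

The necessity follows from Theorem~\ref{B}.

If (I) holds, Theorem~\ref{C} gives a transcendental $g$ with $\ov g=R(z,g)$, and we put $f=\phi(z,g)$. If (II) holds, we take a transcendental solution of $\ov{g_1}=R(-z-1,g_1)$. Then $g(z)=g_1(-z)$ satisfies $g=R(z,\ov g)$, and again we put $f=\phi(z,g)$.

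In cases (III) and (IV), with $b=0$ in the former, let $h=b/(1-a)+e^{z\log a}$ if $a\ne1$, and $h=bz+e^{2\pi iz}$ if $a=1$. Then $\ov h=ah+b$, and we put $f=\phi(z,e^h)$ or $f=\Phi(z,h)$.

In each case $f$ solves \eqref{main}. It is transcendental because $g$, $e^h$ and $\wp(h)$ are transcendental over $k$.\qed

\section{Discussion}\label{discussion}

We first consider solutions of slow growth. For binomial equations, the solutions of hyper-order less than $1$ were classified in \cite{KZ}. For the general equation we have the following

\begin{corollary}\label{slowgrowth}
Let $f$ be a transcendental meromorphic solution of \eqref{main} of hyper-order less than $1$. Then either $f=\phi(z,g)$, where $g$ solves a difference linear or Riccati equation with rational coefficients, or $f=\Phi(z,bz+c)$, with $\Phi$ as in Theorem~\ref{A} and $b,c$ constants.
\end{corollary}

\begin{proof}
Every element of $E_I$ is algebraic over $k(f)$, and so has hyper-order less than $1$. Suppose that all $E_I$ have genus zero, and write $E_{[0,m]}=k(g)$. Applying the Valiron--Mohon'ko identity (see \cite{La}) to a generator of $E_{[0,m+1]}$ gives $pT(r,\ov g)=qT(r,g)+O(\log r)$. By \cite{HKT}, $T(r,\ov g)\sim T(r,g)$ outside a set of finite logarithmic measure, so $p=q$. If $p=q=1$, then $k(\ov g)=k(g)$ and we have the first alternative. If $p=q\ge2$, then form (III) cannot arise in section~\ref{euclid}, since there $q/p=|a|\ne1$.

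In all remaining cases, sections~\ref{genusone} and \ref{euclid} give form (IV), and some $E_I$ contains $\Theta(h)$ with $\Theta$ a non-constant elliptic function invariant under $\zeta\mapsto e^{2\pi i/n}\zeta$. The square of the spherical derivative of $\Theta$ is the Laplacian of $C|\zeta|^2+v(\zeta)$, where $C>0$ and $v$ is smooth, doubly periodic and invariant under the same rotation. By the Ahlfors--Shimizu formula and Green's formula,
\[
T(r,\Theta(h))=C'\int_0^{2\pi}|h(re^{it})|^2\,dt+O(1),\qquad C'>0 .
\]
Hence $h^n$ has order less than $1$.

Put $\omega=h'$ if $n=1$, and $\omega=h^n$ otherwise. Then $\omega\not\equiv0$ is entire of order less than $1$, and $\ov\omega=a^n\omega$. A zero of $\omega$ would generate an arithmetic progression of zeros, so $\omega$ has no zeros and is constant. Thus $n=1$ and $h$ is linear.
\end{proof}

We next return to the list in \cite{ZK1}. Items (1), (3), (4), (7), (8) and (9) of the last theorem of \cite[Section~4]{ZK1} are equations $\ov f^2=R(z,f)$ that involve an algebraic function $\kappa$ or $\gamma$. Whether this function must be constant is left open there. In each of the six cases, multiplying the identities listed there gives the hypothesis of the next proposition, with $\gamma$ in place of $\kappa$ where $\gamma$ occurs. So all six normalized equations are autonomous.

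\begin{proposition}
Let $\kappa\in K\setminus\{0,\pm1\}$ and $R\in K(w)\setminus K$. If
\[
R\,(R-1)(R-\ov\kappa^2)(w^2-1)(w^2-\kappa^2)
\]
is a square in $K(w)$, then $\kappa\in\C$ and $R\in\C(w)$.
\end{proposition}

\begin{proof}
Let $Y$ be the curve $v^2=(w^2-1)(w^2-\kappa^2)$, and let $Y'$ be the curve $v^2=w(w-1)(w-\ov\kappa^2)$. By hypothesis, $R$ lifts to a non-constant map $Y\to Y'$. The curve $Y^\sigma$ also maps onto $Y'$, by $(w,v)\mapsto(w^2,wv)$. By Lemma~\ref{isogeny}, the cross-ratio of $\pm1,\pm\kappa$ is constant, and hence so is $\kappa$.

The map $Y\to Y'$ is unramified. Therefore the critical values of $R$, and also $R(\pm1)$ and $R(\pm\kappa)$, lie in $\{0,1,\kappa^2,\infty\}$. By (R), we have $R=R_0\circ L$ with $R_0\in\C(w)$. The M\"obius transformation $L$ takes constant values at $\pm1,\pm\kappa$, so it has constant coefficients.
\end{proof}

The branched functions $h$ in Theorem~\ref{B} do occur. For example, the entire function
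\[
f(z)=-\cosh\Bigl((3/2)^z\sqrt{\sin2\pi z}\Bigr)
\]
satisfies $\ov f^2=-\tfrac12(2f+1)^2(f-1)$, which is one of the equations in \cite[Section~3.2]{ZK1}. All zeros of $f-1$ are multiple, whereas $f+1$ has a simple zero at every point of $\frac12\Z$. This solution is therefore not covered by the formulas given there. It also shows that the third lemma of \cite[Section~2]{ZK1}, which transfers complete ramification from $1$ to $-1$, does not hold as stated. Our proofs do not use that lemma.

We close with the limits of our results. Theorem~\ref{A} applies to every equation \eqref{binomial}, but its normal forms are taken under rational, exponential and elliptic substitutions. We have not rederived the finer list of \cite{ZK1,ZK2} under the transformations $f\mapsto\alpha f$ and $f\mapsto1/(\alpha f)$. We have given no bound for the degree of $\phi$ or $\Phi$ in terms of $F$. Finally, the rationality of the coefficients is used in both halves of the proof, and we make no claim about small transcendental coefficients.

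\end{document}
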